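\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[The sharp multi-parameter Chang--Wilson--Wolff exponent]
{On the Chang--Wilson--Wolff theorem\\ in several parameters:\\ the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $d$-parameter Haar series on the unit cube whose square function is at most $1$.
By a theorem going back to Pipher, the measure of the set $\{f\ge x\}$ is $O(\exp(-ax^{2/d}))$
for some $a>0$. We prove that the critical value of $a$ is $\frac12(d!)^{1/d}$, and that the same
value is critical for the Littlewood--Paley $g_*$-function in the polydisc. Products of
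one-parameter extremizers, which suggest the value $d/2$, are therefore far from extremal.

The upper bound comes from a chain of $d$ Bellman functions, which yields a weighted inequality
containing no maximal operator. The lower bound comes from a construction modelled on random coding.
We also obtain the exact constants in the growth of moments and in the law of the iterated logarithm.
\end{abstract}

\keywords{Bellman function, multi-parameter square function, Chang--Wilson--Wolff theorem,
distribution function, law of the iterated logarithm}

\maketitle

\setcounter{section}{-1}
\section{Level 0: How to read this paper}

\subsection{Order of exposition}

The material is arranged in levels, as in~\cite{NVV}. Level~1 contains the problem, its history
and the results. Level~2 derives all the results from a few auxiliary statements, each of which is
formulated where it is first needed. Level~3 proves those statements, apart from some one-variable
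calculus that is left to Level~4. Thus a proof may rely on a later level, while inside one level
the arguments run in the usual order.

\subsection{A warning about what remains open}

In one parameter the extremal tail is known up to a constant factor. We do not reach that precision
in several parameters. The exponential rate is found exactly for every $d$, but our upper and lower
bounds differ by a power of $x$ when $d=2$, and by a factor $\exp(Cx^{2/(3d)})$ when $d\ge3$.

\subsection{Notation used on all levels}

Symbols that are not listed here, or introduced on Level~\ref{level1}, are local to the argument
in which they appear.
\begin{itemize}
\item The number of parameters $d\ge2$ is fixed, and $C$ denotes positive constants depending only on $d$.
\item The level $x\ge1$ and the number $z\ge 1$ are always related by
$$
x=\frac{z^d}{\sqrt{d!}}\,,\qquad\text{so that}\qquad \frac{z^2}2=\frac{(d!)^{1/d}}2\,x^{2/d}.
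$$
\item For $y\ge1$ we write
$$
\ell=\ell(y)=12d+\log y\,,\qquad L=L(y)=2\ell+12d\log\ell\,.
$$
\item The functions $\psi_k$ and the Bellman inequality~\eqref{Bel} are in Section~\ref{chain}.
\item The Rademacher functions $r_j$ and the rule~\eqref{rule} for computing square functions are
in Section~\ref{two}.
\item For a multi-index $i=(i_1,\dots,i_d)$ we put $|i|=i_1+\dots+i_d$.
\end{itemize}

\section{Level 1: The problem and the main results}
\label{level1}

The theorem of Chang, Wilson and Wolff~\cite{CWW} says that a function with bounded square function
has Gaussian tails. Nazarov, Vasyunin and Volberg~\cite{NVV} asked for the sharp form of this
statement in the dyadic setting, and proved that for $x\ge\sqrt3$ the largest possible tail is a
constant multiple of $\int_x^\infty e^{-y^2/2}\,dy$. Our subject is the same extremal problem in the
product setting.

Let $\mu$ be Lebesgue measure on $[0,1)^d$. For a dyadic interval $J\subset[0,1)$, let $h_J$ be
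equal to $-1$ on its left half, to $1$ on its right half, and to $0$ elsewhere. For a dyadic rectangle
$R=J_1\times\dots\times J_d$ put $h_R(s)=h_{J_1}(s_1)\cdots h_{J_d}(s_d)$. We consider square
integrable functions with mean zero in each variable, and their square functions:
$$
f=\sum_R a_Rh_R\,,\qquad Sf=\Bigl(\sum_R|a_R|^2\chi_R\Bigr)^{1/2}.
$$
Note that $\|Sf\|_2=\|f\|_2$. The extremal tail is
$$
\B_d(x)=\sup\bigl\{\mu\{f\ge x\}\colon \|Sf\|_\infty\le1\bigr\}.
$$

Pipher~\cite{P} found the two-parameter version of the Chang--Wilson--Wolff theorem. Her method
of iterating a vector-valued one-parameter inequality (see also~\cite{FP}) gives
$\B_d(x)\le C\exp(-ax^{2/d})$ with some $a=a(d)>0$. Related estimates in other multi-parameter
settings were obtained recently in~\cite{HLWW,LPW}. Iteration does not identify the best $a$, even if
it starts from Wang's sharp moment inequalities~\cite{W}. On the other side, a product of $d$ almost
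Gaussian functions of separate variables shows that $a\le d/2$. We are not aware of an earlier
determination of the critical value for any $d\ge2$.

To state the continuous version, let $f\in L^2(\T^d)$ have mean zero in each variable, and let $u$ be
its extension to the polydisc $\DD^d$ that is harmonic in each variable. Put
$$
(g_*f)^2(\zeta)=\int_{\DD^d}|\nabla_1\cdots\nabla_du(\xi)|^2
\prod_{t=1}^d\frac{1-|\xi_t|^2}{|\zeta_t-\xi_t|^2}\,d\gamma(\xi_t)\,,
$$
where $d\gamma(\xi_t)=\frac1\pi\log\frac1{|\xi_t|}\,dA(\xi_t)$ and $A$ is the area. The torus carries
its normalized measure, so $\|g_*f\|_2=\|f\|_2$. The one-parameter theory of this square function can
be found in~\cite{BM}.

We shall prove the following statements. The first one is the main result.

\begin{enumerate}[(A)]
\item \emph{The sharp tail.} For all $x\ge1$,
\begin{equation}\label{main}
e^{-z^2/2-Cz^{2/3}}\le\B_d(x)\le Cz^{12d+2}e^{-z^2/2}.
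\end{equation}
In particular,
$$
\lim_{x\to\infty}\frac{\log\B_d(x)}{x^{2/d}}=-\frac{(d!)^{1/d}}2\,.
$$
If $d=2$, then also $\B_2(x)\ge C^{-1}z^{-1}e^{-z^2/2}$.

\medskip
\item \emph{A weighted inequality without a maximal operator.} For every $f$ and every measurable
function $w\ge1$,
\begin{equation}\label{weighted}
d!\int|f|^2\frac{w}{L(w)^d}\,d\mu\le\int(Sf)^2w\,d\mu\,.
\end{equation}
Here $L(y)\sim2\log y$ as $y\to\infty$, and the factor $2$ cannot be lowered.

\medskip
\item \emph{Unbounded square functions.} For every $f$ and every $x\ge1$,
\begin{align}
\mu\{|f|\ge x,\ Sf\le1\}&\le Cz^{12d+2}e^{-z^2/2}\,\|f\|_2^2\,,\label{local}\\
\mu\{|f|\ge x\}&\le C\mu\{Sf>1\}+Cz^{12d+2}e^{-z^2/2}\!\!\int_{\{Sf\le1\}}\!\!(Sf)^2\,d\mu\,.\label{distr}
\end{align}

\medskip
\item \emph{The polydisc.} The inequalities \eqref{main}, \eqref{weighted} and~\eqref{local} remain true
on $\T^d$ with $g_*f$ in place of $Sf$.

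\medskip
\item \emph{Integrability and moments.} Let the suprema below be taken over all $f$ with
$\|Sf\|_\infty\le1$. Then $\sup\int\exp(a|f|^{2/d})\,d\mu$ is finite for $a<\frac12(d!)^{1/d}$ and
infinite for $a>\frac12(d!)^{1/d}$. Moreover,
\begin{equation}\label{moments}
\sup\|f\|_q=\frac{1+o(1)}{\sqrt{d!}}\Bigl(\frac{dq}e\Bigr)^{d/2}\qquad\text{as }q\to\infty\,.
\end{equation}

\medskip
\item \emph{The law of the iterated logarithm.} Given a formal Haar series, let $f_n$ be the sum of its
terms for which all sides of $R$ are at least $2^{-n}$. If $\sigma_n=\|Sf_n\|_\infty\to\infty$, then
$$
\limsup_{n\to\infty}\frac{|f_n|}{\sigma_n(2\log\log\sigma_n)^{d/2}}\le\frac1{\sqrt{d!}}\qquad\text{a.e.}
$$
For some series equality holds almost everywhere.
\end{enumerate}

\medskip
The upper bounds hold, with the same proofs, for functions with values in a real Hilbert space.
The answer is easy to remember. In the worst case a $d$-parameter series has the same exponential rate
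of decay as $H_d(Z)/\sqrt{d!}$, where $H_d$ is the monic Hermite polynomial and $Z$ is a standard
Gaussian variable. This is much slower than the decay of a product of $d$ independent copies of $Z$.

\section{Level 2: Constructions, auxiliary statements, and the main arguments}

\subsection{The chain of Bellman functions}
\label{chain}

For $k=0,1,\dots,d$ and $y\ge1$, let
$$
\psi_k(y)=\frac{k!\,y}{L(y)^k}\,.
$$
Thus $\psi_0(y)=y$, and the left side of~\eqref{weighted} is $\int|f|^2\psi_d(w)\,d\mu$.
The $k$-th Bellman function is $(g,y)\mapsto|g|^2\psi_k(y)$, where $g$ belongs to a real Hilbert space.
Bellman functions that are quadratic in one variable and involve a concave function of the weight are
a standard tool; see~\cite{NTV}. What matters here is that the output of the $k$-th function is exactly
the input of the $(k-1)$-st, with no loss in the leading constant.

We need three properties, valid for $1\le k\le d$ and proved in Section~\ref{belproof}.
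First, $\psi_k$ is increasing and $\psi_k''<0$. Second, for all vectors $g,a$ and all real $y,\eta$ with
$y\pm\eta\ge1$, we have the \emph{Bellman inequality}
\begin{multline}\label{Bel}
\frac12\Bigl[|g+a|^2\psi_k(y+\eta)+|g-a|^2\psi_k(y-\eta)\Bigr]\\
\le|g|^2\psi_k(y)+|a|^2\psi_{k-1}(y)\,.
\end{multline}
Third, we have its differential form
\begin{equation}\label{BelDiff}
\psi_k+\frac{2(\psi_k')^2}{|\psi_k''|}\le\psi_{k-1}\,.
\end{equation}

\subsection{The weighted inequality}
\label{weightedproof}

It suffices to treat bounded $w$, since $\psi_d$ is increasing and we can use monotone convergence.
For bounded $w$ both sides of~\eqref{weighted} are continuous in $f\in L^2$, so we may also assume that
$f$ is a finite Haar sum.

We start with one variable. Let $g=\sum_Jb_Jh_J$ be a finite sum over intervals of length greater than
$2^{-n}$, and let $v\ge1$ be bounded. Write $g_J$ and $v_J$ for averages over $J$. The averages of $g$
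over the two halves of $J$ are $g_J\pm b_J$, and those of $v$ have the form $v_J\pm\eta_J$. Apply~\eqref{Bel}
on every $J$ with $|J|>2^{-n}$, multiply by $|J|$, and add. The sum telescopes. As $g$ has mean zero, we get
$$
\sum_{|J|=2^{-n}}|J|\,|g_J|^2\psi_k(v_J)\le\sum_J|J|\,|b_J|^2\psi_{k-1}(v_J)\,.
$$
The function $g$ is constant on the intervals of length $2^{-n}$ and $\psi_k$ is concave. By Jensen's
inequality,
\begin{equation}\label{step}
\int_0^1|g|^2\psi_k(v)\le\sum_J|J|\,|b_J|^2\psi_{k-1}(v_J)\,.
\end{equation}

Now let $0\le j\le d$, and let $R'$ be a dyadic rectangle in the first $j$ variables. Put
$f_{R'}=\sum_{R''}a_{R'\times R''}h_{R''}$, and let $w_{R'}$ be the average of $w$ over $R'$. Both are
functions of $s_{j+1},\dots,s_d$. Set
$$
\Sigma_j=\sum_{R'}|R'|\int|f_{R'}|^2\,\psi_{d-j}(w_{R'})\,ds_{j+1}\cdots ds_d\,.
$$
For $j<d$, inequality~\eqref{step} in the variable $s_{j+1}$, with $k=d-j$ and the remaining variables
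frozen, gives $\Sigma_j\le\Sigma_{j+1}$. Therefore
$$
\int|f|^2\psi_d(w)\,d\mu=\Sigma_0\le\Sigma_d=\sum_R|R|\,|a_R|^2w_R=\int(Sf)^2w\,d\mu\,.
$$
This is~\eqref{weighted}. Its sharpness is verified in Section~\ref{conseq}.

\subsection{$\B_d(x)\le Cz^{12d+2}e^{-z^2/2}$}
\label{upper}

We prove the stronger inequality~\eqref{local}. Let $E=\{|f|\ge x,\ Sf\le1\}$. If $z^2\le L(1)+1$, then
\eqref{local} follows from Chebyshev's inequality. Otherwise choose $y>1$ with $L(y)=z^2-1$, and let
$w=y$ on $E$ and $w=1$ off $E$. Since $d!\,x^2=z^{2d}$, the left side of~\eqref{weighted} is at least
$$
y\mu(E)\Bigl(\frac{z^2}{z^2-1}\Bigr)^d\ge y\mu(E)\,(1+z^{-2})\,.
$$
The right side is at most $y\mu(E)+\|f\|_2^2$. Hence
$$
\mu(E)\le z^2y^{-1}\|f\|_2^2\,.
$$
We have $\ell(y)\le z^2$, so $2\ell(y)\ge z^2-1-24d\log z$. It follows that
$y=e^{\ell(y)-12d}\ge C^{-1}z^{-12d}e^{z^2/2}$, and \eqref{local} is proved. If $Sf\le1$ everywhere, then
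$\|f\|_2\le1$, and we obtain the upper bound in~\eqref{main}.

To deduce~\eqref{distr}, we use the enlargement argument that is customary in product Hardy space
theory. Let $V=\{Sf>1\}$. Call a dyadic rectangle $R$ bad if $\mu(R\cap V)>\frac12\mu(R)$, and let
$\widetilde V$ be the union of the bad rectangles. Doob's $L^2$ inequality, applied in each variable,
gives $\mu(\widetilde V)\le4^{d+1}\mu(V)$. Let $g$ be the part of the Haar series of $f$ corresponding to
the rectangles that are not bad. Then $g=f$ almost everywhere off $\widetilde V$, we have $Sg\le1$ off $V$,
and
$$
\|g\|_2^2\le2\sum_R|a_R|^2\mu(R\setminus V)=2\int_{\{Sf\le1\}}(Sf)^2\,d\mu\,.
$$
It remains to apply~\eqref{local} to $g$.

\subsection{$\B_2(x)\ge C^{-1}z^{-1}e^{-z^2/2}$}
\label{two}

Let $r_j=\sum_{|J|=2^{-j}}h_J$ be the Rademacher functions. All our examples have the form
$$
f=\sum_p\alpha_p\,r_{p_1}(s_1)\cdots r_{p_d}(s_d)\,,
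$$
where the sum is finite and $\alpha_p$ is a function of those $r_j(s_t)$ for which $j<p_t$. Such an
$\alpha_p$ is constant on the dyadic rectangles with sides $2^{-p_1},\dots,2^{-p_d}$. So the $p$-th term is a
combination of Haar functions of this one shape, and
\begin{equation}\label{rule}
(Sf)^2=\sum_p\alpha_p^2\,.
\end{equation}

For $d=2$ there is a very short example. Let
$$
G=\frac1{\sqrt n}\sum_{j=1}^nr_j(s_1)r_{n+1-j}(s_2)\,,
$$
which is a normalized sum of $n$ independent signs. Then
$$
f=\frac{G^2-1}{\sqrt2}=\frac{\sqrt2}n\sum_{i<j}\bigl[r_i(s_1)r_{n+1-j}(s_2)\bigr]\,r_j(s_1)r_{n+1-i}(s_2)
$$
has the above form, with $p=(j,n+1-i)$. By~\eqref{rule}, $(Sf)^2=\frac2{n^2}\binom n2<1$. Here
$z^2=\sqrt2\,x$, and the central limit theorem gives
$$
\B_2(x)\ge\PP\{Z^2\ge1+z^2\}\ge C^{-1}z^{-1}e^{-z^2/2}.
$$
We know no identity of this kind for $d\ge3$, and we shall use a different mechanism there.

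\subsection{Construction with many candidates}
\label{construction}

Here is the idea. To make a product of $d$ one-parameter functions large, one has to pay for a rare event
in each of the $d$ variables. We run a huge number of independent copies of such a product and require only
that one of them be lucky. The number of copies is chosen so as to refund the price of $d-1$ variables.
The Haar coefficients must now recognize the lucky copy from the binary digits they are allowed to see, and
this is possible once they see a fraction $(d-1)/d$ of all the digits. The corresponding shapes fill a simplex
of relative volume $1/d!$, which explains the factorial in the answer. The recognition step is borrowed from
Shannon's random coding argument~\cite{Sh}.

Fix integers $m>3d$ and $M\ge1$, and a number $b>0$. Consider real arrays
$$
Y=\bigl(Y^c_t(i)\bigr),\qquad 1\le c\le M,\quad 1\le t\le d,\quad 0\le i<m\,.
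$$
We call $c$ a \emph{candidate}. Write $T^c_t(i)=\sum_{j<i}Y^c_t(j)$ for $0\le i\le m$. Let
$$
N=(d-1)(m-1)\,,\qquad\Lambda=\bigl\{i\in\{0,\dots,m-1\}^d\colon|i|\ge N\bigr\}.
$$
The substitution $j_t=m-1-i_t$ turns $\Lambda$ into the set of all $j\in\mathbb Z_+^d$ with $|j|\le m-1$.
Thus $\#\Lambda=\binom{m+d-1}d$.

Say that the candidate $c$ \emph{qualifies} at $i\in\Lambda$ if
$$
\sum_{t=1}^dT^c_t(i_t)\ge b\,(|i|-d)\,.
$$
Let $A^c_i=1$ if $c$ is the smallest candidate that qualifies at $i$, and $A^c_i=0$ otherwise. Define
$$
F(Y)=\frac1{\sqrt{\#\Lambda}}\sum_{i\in\Lambda}\sum_{c=1}^MA^c_i\prod_{t=1}^dY^c_t(i_t)\,.
$$
Two features of this formula are essential. The number $A^c_i$ depends only on the entries $Y^{c'}_t(j)$ with
$j<i_t$, and for each $i$ at most one of the numbers $A^c_i$ is non-zero.

To turn $F$ into a Haar sum, split the integers $1,\dots,mMn$ into consecutive groups $I(i,c)$ of length $n$,
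placed in the lexicographic order of the pairs $(i,c)$, $0\le i<m$, $1\le c\le M$. Substitute
$$
Y^c_t(i)=\frac1{\sqrt n}\sum_{j\in I(i,c)}r_j(s_t)
$$
into $F$, call the resulting function $f$, and expand the products. Each pair $(i,c)$ with $i\in\Lambda$
contributes $n^d$ multi-indices $p$, with
$$
\alpha_p=n^{-d/2}(\#\Lambda)^{-1/2}A^c_i\,,
$$
and different pairs contribute different $p$. By the first feature, $f$ has the form described in
Section~\ref{two}. By the second feature and~\eqref{rule},
$$
(Sf)^2=\frac1{\#\Lambda}\sum_{i\in\Lambda}\sum_{c=1}^MA^c_i\le1\qquad\text{everywhere.}
$$

As $n\to\infty$, the array $Y$ converges in distribution to an array of independent standard Gaussian
variables. Denote the law of the latter by $\PP$. If $\Omega$ is an open set of arrays on which $F>x$, we conclude that
\begin{equation}\label{transfer}
\B_d(x)\ge\liminf_{n\to\infty}\mu\{f>x\}\ge\PP(\Omega)\,.
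\end{equation}

\subsection{$\B_d(x)\ge e^{-z^2/2-Cz^{2/3}}$}
\label{lower}

Since $\B_d$ is non-increasing, it is enough to consider large $z$. Take
$$
m=\lceil z^{4/3}\rceil+3d\,,\qquad b^2=\frac{z^2}{m-3d}\,,
$$
so that $\frac12z^{2/3}\le b^2\le z^{2/3}$. Say that the candidate $c$ is \emph{on track} if
$$
|T^c_t(i)-bi|<\frac b2\qquad\text{for all }1\le t\le d\text{ and }0\le i\le m\,.
$$
Such a candidate qualifies at every point of $\Lambda$. In Sections~\ref{tube} and~\ref{large} we show that
\begin{equation}\label{trackprob}
\PP\{c\text{ is on track}\}\ge\exp\Bigl(-\frac{dmb^2}2-\frac{5dm}{b^2}\Bigr),
\end{equation}
and that every candidate on track satisfies
\begin{equation}\label{tracksum}
\sum_{i\in\Lambda}\prod_{t=1}^dY^c_t(i_t)\ge b^d\binom{m-1}d.
\end{equation}

Let $\Omega_c$ be the set of arrays for which $c$ is on track and no candidate $c'<c$ qualifies at any point
of $\Lambda$. These sets are open and pairwise disjoint. Let $\Omega$ be their union. On $\Omega_c$ we have $A^c_i=1$
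for all $i\in\Lambda$. Since $(m-d)^2>(m+d)(m-3d)$, inequality~\eqref{tracksum} gives
$$
F\ge b^d\,\frac{(m-d)^d}{d!}\Bigl(\frac{(m+d)^d}{d!}\Bigr)^{-1/2}
>\frac{\bigl(b^2(m-3d)\bigr)^{d/2}}{\sqrt{d!}}=x\qquad\text{on }\Omega\,.
$$

We now estimate $\PP(\Omega)$. For $i\in\Lambda$, the sum $\sum_tT^c_t(i_t)$ is a centered Gaussian variable with
variance $|i|\ge N>d$. So a given candidate qualifies at $i$ with probability at most
$$
\exp\Bigl(-\frac{b^2(|i|-d)^2}{2|i|}\Bigr)\le\exp\Bigl(-\frac{b^2(N-2d)}2\Bigr).
$$
Consequently it qualifies somewhere in $\Lambda$ with probability at most
$$
\rho=m^d\exp\Bigl(-\frac{b^2(N-2d)}2\Bigr).
$$
For large $z$ we have $\rho\le\frac12$. Choose $M=\lfloor1/(2\rho)\rfloor$, so that $1/(4\rho)\le M\le1/(2\rho)$.
Different candidates are independent, whence
$$
\PP(\Omega_c)\ge(1-M\rho)\,\PP\{c\text{ is on track}\}\ge\tfrac12\,\PP\{c\text{ is on track}\}\,.
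$$
Add these inequalities over $c$, and use \eqref{trackprob} together with the identity $dm-N+2d=m+3d-1$:
\begin{align*}
\PP(\Omega)&\ge\frac1{8m^d}\exp\Bigl(-\frac{b^2(m+3d-1)}2-\frac{5dm}{b^2}\Bigr)\\
&\ge\frac1{8m^d}\exp\Bigl(-\frac{z^2}2-3db^2-\frac{5dm}{b^2}\Bigr).
\end{align*}
Each of the numbers $b^2$, $m/b^2$ and $\log m$ is at most $Cz^{2/3}$. In view of~\eqref{transfer}, this completes
the proof of~(A).

\subsection{The polydisc has the same critical exponent}

We first prove the analogue of~\eqref{step}. Let $g\in L^2(\T)$ be Hilbert space valued with mean zero, let $v\ge1$
be bounded, and let $u$ and $V$ be their harmonic extensions. Writing $\psi=\psi_k$, we have
\begin{align*}
\Delta\bigl(|u|^2\psi(V)\bigr)
&\le2|\nabla u|^2\psi(V)+4\psi'(V)|u|\,|\nabla u|\,|\nabla V|-|\psi''(V)|\,|u|^2|\nabla V|^2\\
&\le2|\nabla u|^2\Bigl(\psi+\frac{2(\psi')^2}{|\psi''|}\Bigr)(V)\le2|\nabla u|^2\psi_{k-1}(V)\,,
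\end{align*}
where the last step is~\eqref{BelDiff}. Apply Green's formula in the disc of radius $r<1$, use that $u(0)=0$, and let
$r\to1$. By Fatou's lemma,
$$
\int_\T|g|^2\psi_k(v)\le\int_\DD|\nabla u|^2\psi_{k-1}(V)\,d\gamma\,.
$$
Use this inequality in each of the $d$ variables in turn, as in Section~\ref{weightedproof}. At each step the new function
$g$ is the gradient produced by the preceding step, and the new weight is the preceding harmonic extension of the weight.
If $u$ and $W$ now denote the extensions of $f$ and of a bounded $w\ge1$ to $\DD^d$, we arrive at
$$
\int_{\T^d}|f|^2\psi_d(w)\le\int_{\DD^d}|\nabla_1\cdots\nabla_du|^2\,W\prod_{t=1}^dd\gamma(\xi_t)=\int_{\T^d}(g_*f)^2w\,.
$$
Unbounded weights are again handled by monotone convergence. This is~\eqref{weighted} for $g_*$. The derivation
of~\eqref{local} and of the upper bound in~\eqref{main} in Section~\ref{upper} applies without change.

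For the lower bound, repeat the construction of Section~\ref{construction} with $\sqrt2\operatorname{Re}\omega_{t,j}$ in place of
$r_j(s_t)$, where the $\omega_{t,j}$ are independent and uniformly distributed on $\T$. The central limit theorem still applies.
So, for large $n$, we obtain a finite sum
$$
\Phi=\sum_p\alpha_p\prod_{t=1}^d\sqrt2\operatorname{Re}\omega_{t,p_t}
$$
that exceeds $x$ with probability greater than $\frac12\PP(\Omega)$. Here $\alpha_p$ depends only on those $\omega_{t,j}$ for which
$j<p_t$, and $\sum_p\alpha_p^2\le1$. Replace all $\alpha_p$ by their convolutions with one product Fej\'er kernel of high order.
This preserves both properties (the second one by Jensen's inequality) and changes $\Phi$ arbitrarily little in $L^2$.
We may therefore assume that the $\alpha_p$ are trigonometric polynomials.

Let $K$ be a large integer, and let $f_K(\zeta)$ be obtained from $\Phi$ by the substitution $\omega_{t,j}=\zeta_t^{K^j}$.
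For large $K$ it has mean zero in each variable. The functions $f_K$ are uniformly bounded, and each fixed moment of $f_K$
equals that of $\Phi$ once $K$ is large. Hence $f_K\to\Phi$ in distribution. In Section~\ref{lacunary} we check that
\begin{equation}\label{gstar}
\limsup_{K\to\infty}\|g_*f_K\|_\infty\le1\,.
\end{equation}
For large $K$, the function $f_K/\max\{1,\|g_*f_K\|_\infty\}$ thus exceeds $x$ on a set of measure greater than $\frac12\PP(\Omega)$.
This proves~(D).

\subsection{Integrability, moments, and the sharpness of the weighted inequality}
\label{conseq}

By~\eqref{local}, the upper bound in~\eqref{main} holds for $\mu\{|f|\ge x\}$ as well. The assertion about
$\exp(a|f|^{2/d})$ now follows at once from~\eqref{main}. Next, if $Sf\le1$ and $q\ge2$, then
$$
\int\bigl(\sqrt{d!}\,|f|\bigr)^q\,d\mu\le C^q+Cq\int_0^\infty z^{dq+12d+1}e^{-z^2/2}\,dz\le C^q+Cq^C\Bigl(\frac{dq}e\Bigr)^{dq/2}
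$$
by Stirling's formula. Conversely, the lower bound in~\eqref{main} with $z^2=dq$ shows that the supremum of the left side
is at least $(dq/e)^{dq/2}e^{-Cq^{1/3}}$. Taking $q$-th roots gives~\eqref{moments}.

Finally, suppose that \eqref{weighted} were true with $L$ replaced by a positive function that does not exceed $\beta\log y$
for large $y$, where $\beta<2$. Fix $\beta'\in(\beta,2)$ and argue as in Section~\ref{upper} with $y=e^{z^2/\beta'}$.
For large $z$ we would get
$$
\bigl((\beta'/\beta)^d-1\bigr)\B_d(x)\le e^{-z^2/\beta'},
$$
which contradicts the lower bound in~\eqref{main}. Statements (B) and (E) are now proved in full.

\subsection{The constant in the law of the iterated logarithm is $1/\sqrt{d!}$}

We follow the classical scheme of Kolmogorov. Put
$$
\lambda(\sigma)=\frac{\sigma(2\log\log\sigma)^{d/2}}{\sqrt{d!}}\,.
$$
Fix $\theta>1$, and for large $j$ let $n_j$ be the largest $n$ with $\sigma_n\le\theta^j$. The sequence $f_n$ is a martingale.
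Doob's inequality and~\eqref{moments}, with $q=\frac2d\log j$, give
$$
\Bigl\|\max_{n\le n_j}|f_n|\Bigr\|_q\le(1+o(1))\,e^{-d/2}\lambda(\theta^j)\,.
$$
By Chebyshev's inequality,
$$
\mu\Bigl\{\max_{n\le n_j}|f_n|>\theta\lambda(\theta^j)\Bigr\}\le j^{-1-\frac2d\log\theta+o(1)},
$$
which is summable. If $n_{j-1}<n\le n_j$, then $\sigma_n>\theta^{j-1}$. The Borel--Cantelli lemma therefore yields
$\limsup|f_n|/\lambda(\sigma_n)\le\theta^2$ almost everywhere, and we let $\theta\to1$.

For the example, define $z_j$ by $z_j^2=2\log j-\sqrt{\log j}$, and let $x_j$ be the corresponding level. By Sections
\ref{construction} and~\ref{lower}, for every $j\ge j_0$ there is a finite Haar sum $g_j$ with
$$
\|Sg_j\|_\infty=1\,,\qquad\mu\{g_j\ge x_j\}\ge\frac1j\,.
$$
(If the norm of the square function is less than $1$, multiply by a constant.) Choose integers $0=\nu_{j_0}<\nu_{j_0+1}<\dots$
growing so fast that the function $\widetilde g_j(s)=g_j(2^{\nu_j}s\bmod1)$ involves only rectangles whose sides lie in
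$(2^{-\nu_{j+1}},2^{-\nu_j}]$. The functions $\widetilde g_j$ depend on disjoint sets of binary digits, so they are independent.

Consider the series $\sum_{j\ge j_0}j!\,\widetilde g_j$. For $n=\nu_{j+1}-1$ we have
$$
f_n=\sum_{i\le j}i!\,\widetilde g_i\,,\qquad\sigma_n\sim j!\,,\qquad\lambda(\sigma_n)\sim j!\,x_j\,.
$$
By the second Borel--Cantelli lemma, almost everywhere $\widetilde g_j\ge x_j$ for infinitely many $j$. By the upper bound just
proved, $\sum_{i<j}i!\,\widetilde g_i=O\bigl(\lambda((j-1)!)\bigr)=o(j!\,x_j)$ almost everywhere. Hence
$\limsup f_n/\lambda(\sigma_n)\ge1$ almost everywhere, and (F) follows.

\section{Level 3: Proofs of the auxiliary statements}

\subsection{The Bellman inequality}
\label{belproof}

Fix $1\le k\le d$, write $\psi=\psi_k$, and put
$$
\kappa(y)=\frac{2k\cdot k!}{y\,L^{k+1}}\Bigl(1+\frac d\ell\Bigr).
$$
On Level~4 we show that $\kappa$ is convex and that, for all $y\ge1$,
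\begin{equation}\label{calc1}
0<\psi'(y)\le\frac{\psi(y)}y\,,\qquad-\psi''(y)\ge\kappa(y)\,,
\end{equation}
\begin{equation}\label{calc2}
\psi(y)+\frac2{\kappa(y)}\Bigl(\frac{\psi(y)}y\Bigr)^2\le\psi_{k-1}(y)\,.
\end{equation}
These inequalities immediately imply that $\psi$ is increasing, that $\psi''<0$, and that \eqref{BelDiff} holds.

If $\eta=0$, then \eqref{Bel} says that $\psi\le\psi_{k-1}$, which follows from~\eqref{calc2}. Changing the signs of both
$a$ and $\eta$ if necessary, we may thus assume that $\eta>0$. Let
$$
\delta=\frac{\psi(y+\eta)-\psi(y-\eta)}2\,,\qquad D=\psi(y)-\frac{\psi(y+\eta)+\psi(y-\eta)}2>0\,.
$$
The left side of~\eqref{Bel}, minus $|g|^2\psi(y)$, equals
$$
-D|g|^2+2\delta\langle g,a\rangle+(\psi(y)-D)|a|^2\le\Bigl(\psi(y)+\frac{\delta^2}D\Bigr)|a|^2.
$$
The function $\psi$ is increasing and concave, and $\psi(y)/y$ is decreasing. Therefore
$$
0\le\delta\le\psi(y)-\psi(y-\eta)\le\psi(y)-(y-\eta)\frac{\psi(y)}y=\eta\,\frac{\psi(y)}y\,.
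$$
By Taylor's formula, \eqref{calc1} and the convexity of $\kappa$,
$$
D\ge\frac12\int_0^\eta(\eta-\tau)\bigl[\kappa(y+\tau)+\kappa(y-\tau)\bigr]\,d\tau\ge\frac{\eta^2}2\,\kappa(y)\,.
$$
So $\psi(y)+\delta^2/D$ does not exceed the left side of~\eqref{calc2}, and \eqref{Bel} follows.

\subsection{The probability of being on track}
\label{tube}

The $d$ variables are independent, so it is enough to treat one of them. Let $\Gamma$ be the standard Gaussian measure on $\R^m$,
and let $U$ be the set of vectors all of whose partial sums lie in $(-\frac b2,\frac b2)$. We need to bound
$\Gamma(U+(b,\dots,b))$ from below. Since $U=-U$,
$$
\Gamma\bigl(U+(b,\dots,b)\bigr)=e^{-mb^2/2}\int_U\cosh\Bigl(b\sum_jy_j\Bigr)\,d\Gamma(y)\ge e^{-mb^2/2}\,\Gamma(U)\,.
$$
Let $W_s$ be a standard Brownian motion, and let $\tau$ be its exit time from $(-\frac b2,\frac b2)$. Then
$\Gamma(U)\ge\PP\{\tau>m\}$. The process $e^{\pi^2s/(2b^2)}\cos(\pi W_s/b)$ is a martingale that starts at $1$ and vanishes at
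time $\tau$. Stopping it at $\min\{\tau,m\}$, we get
$$
1\le e^{\pi^2m/(2b^2)}\,\PP\{\tau>m\}\,.
$$
As $\pi^2/2<5$, this proves~\eqref{trackprob}.

\subsection{The inequality $\sum_{i\in\Lambda}\prod_tY^c_t(i_t)\ge b^d\binom{m-1}d$}
\label{large}

Let $c$ be on track, and put $y_t(j)=Y^c_t(m-1-j)$ for $0\le j<m$. The sum in question is
$$
\sum_{|j|\le m-1}y_1(j_1)\cdots y_d(j_d)\,.
$$
The definition of being on track shows that $y_t(j)>0$ and that, for $0\le n<m$,
$$
\sum_{j\le n}y_t(j)=T^c_t(m)-T^c_t(m-1-n)>b(n+1)-b=bn\,.
$$
In other words, the partial sums of $y_t$ dominate those of the non-negative sequence $y^*=(0,b,b,\dots)$.

If all indices except $j_t$ are fixed, the summation in $j_t$ produces a partial sum of $y_t$ multiplied by a non-negative number.
Hence the total does not increase when $y_t$ is replaced by $y^*$. After doing this for $t=1,\dots,d$, we are left with $b^d$ times
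the number of $d$-tuples of positive integers with sum at most $m-1$. That number is $\binom{m-1}d$, and \eqref{tracksum} follows.

\subsection{$\|g_*f_K\|_\infty\le1+o(1)$}
\label{lacunary}

For positive integers $\nu,\nu'$ and $\xi\in\DD$ we have
$$
\nabla\xi^\nu\cdot\overline{\nabla\xi^{\nu'}}=2\nu\nu'\xi^{\nu-1}\bar\xi^{\,\nu'-1},\qquad\nabla\xi^\nu\cdot\nabla\xi^{\nu'}=0\,.
$$
Integrating the first expression against $\frac{1-|\xi|^2}{|\zeta-\xi|^2}\,d\gamma(\xi)$ in polar coordinates, we get
$$
4\nu\nu'\zeta^{\nu-\nu'}\int_0^1r^{2\max\{\nu,\nu'\}-1}\log\frac1r\,dr=\frac{\min\{\nu,\nu'\}}{\max\{\nu,\nu'\}}\,\zeta^{\nu-\nu'}.
$$
Consequently, for a trigonometric polynomial $f=\sum_\nu c_\nu\zeta^\nu$ on $\T^d$ with all $\nu_t\ne0$,
$$
(g_*f)^2(\zeta)=\sum_{\nu,\nu'}c_\nu\overline{c_{\nu'}}\,\zeta^{\nu-\nu'}\prod_{t=1}^d\beta(\nu_t,\nu'_t)\,.
$$
Here $\beta$ is the ratio of the smaller modulus to the larger one if its arguments have the same sign, and $\beta=0$ otherwise.

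Write $f_K$ as a sum of the groups
$$
2^{-d/2}\alpha_p\prod_{t=1}^d\zeta_t^{\varepsilon_tK^{p_t}},\qquad\varepsilon\in\{-1,1\}^d,
$$
and expand each $\alpha_p$ into monomials. The number of monomials and their coefficients do not depend on $K$. In the group
$(p,\varepsilon)$ all frequencies satisfy $\nu_t=\varepsilon_tK^{p_t}(1+O(1/K))$, where the implied constant depends on the fixed
polynomials $\alpha_p$. So, as $K\to\infty$, the product $\prod_t\beta(\nu_t,\nu'_t)$ tends to $1$ for two monomials from the same group
and to $0$ for monomials from different groups. Uniformly on $\T^d$, we obtain
$$
(g_*f_K)^2=\sum_{p,\varepsilon}2^{-d}\alpha_p^2+o(1)=\sum_p\alpha_p^2+o(1)\le1+o(1)\,,
$$
which is~\eqref{gstar}.

\section{Level 4: Elementary inequalities}

\subsection{The inequalities $0<\psi_k'\le\psi_k/y$ and $-\psi_k''\ge\kappa$}

Let a dot denote differentiation with respect to $\ell$. Since $\ell\ge12d$,
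$$
L\ge2\ell\,,\qquad\dot L=2+\frac{12d}\ell\le3\,,\qquad\ddot L=-\frac{12d}{\ell^2}\ge-\frac1\ell\,.
$$
We have $d\ell/dy=1/y$, so
$$
\psi_k'=\frac{k!}{L^k}\Bigl(1-\frac{k\dot L}L\Bigr),\qquad
-\psi_k''=\frac{k\cdot k!}{y\,L^{k+1}}\Bigl(\dot L+\ddot L-\frac{(k+1)\dot L^2}L\Bigr).
$$
The first half of~\eqref{calc1} holds because $0<k\dot L/L\le\frac18$. Since $k+1\le2d$, the last bracket is at least
$$
2+\frac{12d}\ell-\frac1\ell-\frac{9d}\ell\ge2\Bigl(1+\frac d\ell\Bigr),
$$
which gives the second half.

\subsection{$\kappa$ is convex}

Both $\ell$ and $L$ are positive, increasing and concave functions of $y$. Hence each of the functions $1/y$, $L^{-k-1}$ and $1+d/\ell$
is positive, decreasing and convex. By the Leibniz rule, a product of such functions has the same three properties.

\subsection{The inequality $\psi_k+2(\psi_k/y)^2/\kappa\le\psi_{k-1}$}

Put $\tau=d/\ell$, so that $0<\tau<1$. From the definitions,
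$$
\psi_k=\frac kL\,\psi_{k-1}\le\frac\tau2\,\psi_{k-1}\,,\qquad
\frac2\kappa\Bigl(\frac{\psi_k}y\Bigr)^2=\frac{\psi_{k-1}}{1+\tau}\,.
$$
Finally,
$$
1-\frac\tau2-\frac1{1+\tau}=\frac{\tau(1-\tau)}{2(1+\tau)}\ge0\,,
$$
and \eqref{calc2} is proved.

\end{document}
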